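\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\re{Re}

\title{Convergence of the giant graviton expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The giant graviton expansion of the $\mathcal N=4$ superconformal index is usually read as an identity between formal power series. We study it at numerical values of the fugacities. An explicit contour deformation splits every term of Murthy's expansion into sectors that scale as $t^{KN}$, and any D3-brane expansion must reproduce these sectors. We prove that the sum over sectors converges, with Gaussian decay in $K$, for the refined 1/16 BPS index with $|p|=|y_1|$, almost all phases and small enough moduli. For a class of specializations governed by integral ratios of factorials, it converges throughout the unit disc. For the unrefined index at any real fugacity, we prove that it is an asymptotic expansion accurate to $\exp(-aN^{4/3})$.}

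\begin{document}
\maketitle

\section{Introduction and Summary}

Supersymmetric indices are among the few observables through which AdS/CFT can be tested at finite $N$. For $\mathcal N=4$ super-Yang-Mills with gauge group $U(N)$, the 1/16 BPS index is the matrix integral \cite{Romelsberger,Kinney}
\begin{equation}
Z_N=\int_{U(N)}dU\exp\Bigl(\sum_{k\ge1}\frac{f(\mathfrak q^k)}k\Tr U^k\Tr U^{-k}\Bigr),\qquad
1-f=\frac{(1-y_1)(1-y_2)(1-y_3)}{(1-p)(1-q)},
\end{equation}
where $\mathfrak q=(y_1,y_2,y_3;p,q)$ and $pq=y_1y_2y_3$. Its limit $Z_\infty=\prod_k(1-f(\mathfrak q^k))^{-1}$ counts supergravity states. The corrections to this limit are attributed to giant gravitons \cite{MST}, and Imamura \cite{Imamura} proposed that they take the form
\begin{equation}
\frac{Z_N}{Z_\infty}=\sum_{\vec m\ge0}(y_1^{m_1}y_2^{m_2}y_3^{m_3})^N\hat Z_{\vec m},
\label{eq:D3}
\end{equation}
with $\hat Z_{\vec m}$ the $N$-independent index of three stacks of wrapped D3-branes. Related expansions appear in \cite{AFIM,GL,Lee22}. Huang \cite{Huang} recently proved the single-sum expansion of \cite{GL} and the Schur limit of (\ref{eq:D3}), coefficient by coefficient. The full triple sum is left as a conjecture in \cite{Huang,BS}.

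A second expansion, $Z_N/Z_\infty=1+\sum_mG_N^{(m)}$, was derived by Murthy \cite{Murthy} directly from the matrix integral. Its terms are unambiguous, but each one mixes infinitely many wrapping numbers \cite{LR}. Eniceicu \cite{Eniceicu} separated them for the 1/2 BPS index. Ezroura, Liu and Rajappa \cite{ELR} did so through two giants for the Schur index, and located the D3-brane integrands among the residues of the 1/16 BPS index. Their method was extended to bosonic matrix models in \cite{BL}.

These results concern individual sectors or formal series. They do not say whether the sum over wrapping numbers converges once the fugacities are numbers. This can be checked when closed forms are available. For example, the unflavored Schur index obeys \cite{BDF}
\begin{equation}
\frac{Z_N}{Z_\infty}=\sum_{K\ge0}(-1)^K\left[\binom{N+K}N+\binom{N+K-1}N\right]t^{KN+K^2}.
\label{eq:BDF}
\end{equation}
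For the 1/16 BPS index, large wrapping numbers have been studied by saddle point methods \cite{CKLL,BCB}, and Lee \cite{Lee26} has argued that resummation is obstructed above the black hole threshold. We know of no proof of convergence away from the solvable limits. The purpose of this paper is to give one.

We parametrize the fugacities as
\begin{equation}
y_a=\xi_at^{\Delta_a},\qquad p=\xi_pt^{\Delta_p},\qquad q=\xi_qt^{\Delta_q},\qquad 0<|t|<1.
\end{equation}
The \emph{grading} $\Delta$ consists of positive integers with $\Delta_p+\Delta_q=\Delta_1+\Delta_2+\Delta_3$. The \emph{twist} $\xi$ consists of phases with $\xi_p\xi_q=\xi_1\xi_2\xi_3$. The standard grading is $(2,2,2;3,3)$, and with trivial twist it gives the unrefined index. We call a grading \emph{factorial} if
\begin{equation}
\frac{(\Delta_pn)!\,(\Delta_qn)!}{(\Delta_1n)!\,(\Delta_2n)!\,(\Delta_3n)!}\in\mathbb Z\qquad\mbox{for all }n\ge1.
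\label{eq:factorial}
\end{equation}
Every grading with $\Delta_p=\Delta_1$ is factorial. We also set $\kappa=\Delta_p\Delta_q/(\Delta_1\Delta_2\Delta_3)$. The following results hold for $N\ge1$.
\begin{enumerate}
\item For every grading and twist, we construct sectors $S_K(N)$ as explicit finite sums of integrals of Murthy's integrands over products of circles. They satisfy
\begin{equation}
\frac{Z_N}{Z_\infty}\sim1+\sum_{K\ge1}S_K(N)
\label{eq:main}
\end{equation}
as a large-$N$ asymptotic expansion in a domain $\mathcal D$, which contains all real $t$ when the twist is trivial. A suitable truncation has error $O(e^{-aN^{4/3}})$ with $a>0$. Whenever (\ref{eq:D3}) holds formally, $S_K$ is the sum of its terms with $\vec m\cdot\vec\Delta=K$.
\item For a factorial grading with trivial twist, (\ref{eq:main}) is an absolutely convergent equality for all $|t|<1$, and
\begin{equation}
|S_K(N)|\le(N+K)^{CK}\,|t|^{KN+\kappa K^2/2}.
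\label{eq:discbound}
\end{equation}
The same holds with arbitrary phases in three two-parameter families, one of which is the Schur index.
\item For a factorial grading and almost every twist, with all four phases independent, there is an explicit $t_0>0$ such that (\ref{eq:main}) is an absolutely convergent equality for $|t|<t_0$, and
\begin{equation}
|S_K(N)|\le(CK)^{4K}\,|t|^{KN/2+\kappa K^2/16}.
\label{eq:twistbound}
\end{equation}
\item If (\ref{eq:D3}) holds as a formal series, then this convergence extends to the range $|p|,|q|\le\max_a|y_a|$, which includes the standard grading.
\end{enumerate}
Only the last item is conditional. We do not prove the formal identity (\ref{eq:D3}), and for the unrefined index we obtain an asymptotic expansion but not convergence.

Section~\ref{sec:murthy} collects the estimates we need on Murthy's expansion. The sectors are constructed in Section~\ref{sec:sectors}. Section~\ref{sec:schur} treats the Schur index and the other factorial specializations, and Section~\ref{sec:116} treats the refined 1/16 BPS index.

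\section{Murthy's expansion at numerical fugacities}
\label{sec:murthy}

Throughout, $\tau=|t|=e^{-\beta}$. Constants $C$ may change from line to line and depend on $\Delta$ and $\tau$, but never on $N$, $m$ or the sector. Expand
\begin{equation}
g\equiv\frac1{1-f}=\frac{(1-p)(1-q)}{(1-y_1)(1-y_2)(1-y_3)}=\sum_\mu g_\mu\,\mu
\end{equation}
in monomials $\mu$. A monomial proportional to $t^\ell$ has \emph{level} $\ell$, and the sum of $|g_\mu|$ at level $\ell$ is $O((1+\ell)^2)$. Define
\begin{equation}
F(\zeta)=\prod_\mu\bigl[(1-\mu\zeta)(1-\mu/\zeta)\bigr]^{g_\mu},\qquad A=\prod_{\mu\ne1}(1-\mu)^{2g_\mu}.
\end{equation}
We take $n=2m$ variables $x=(z_1,\dots,z_m,w_1,\dots,w_m)$, with charges $\epsilon_i=1$ for the $z$'s and $\epsilon_i=-1$ for the $w$'s. Murthy's terms, in the form given in \cite{Eniceicu,ELR}, are then
\begin{equation}
G_N^{(m)}=\frac{A^m}{(m!)^2}\oint\prod_{i=1}^n\frac{dx_i}{2\pi ix_i}\,x_i^{-\epsilon_iN}\prod_{i<j}F(x_i/x_j)^{\epsilon_i\epsilon_j},
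\label{eq:G}
\end{equation}
with $|z_i|=1$ and $|w_i|=r\in(\tau,1)$. We use Murthy's theorem \cite{Murthy} only as a statement about power series in $t$: the order of $G_N^{(m)}$ is at least $mN$, and
\begin{equation}
Z_N/Z_\infty=1+\sum_{m\ge1}G_N^{(m)}.
\label{eq:murthy}
\end{equation}

\subsection{The size of the integrand}

For $k\ge0$, let $g^{(k)}(\sigma)=\sum_\ell g^{(k)}_\ell\sigma^\ell$ be $g$ with $\xi$ replaced by $\xi^k$ and $t$ by $\sigma$. Thus $g^{(0)}$ is the untwisted function. Extend the coefficients to all integers by
\begin{equation}
b^{(k)}_0=2,\qquad b^{(k)}_\ell=g^{(k)}_\ell,\qquad b^{(k)}_{-\ell}=\overline{g^{(k)}_\ell}\qquad(\ell>0).
\end{equation}
In estimates we absorb the phase of $t$ into the twist. This only rotates the argument of $g^{(k)}$, and affects none of the hypotheses below.

For $s\ne0$ we have
\[
\log|1-\tau^se^{i\theta}|=\beta\,(-s)_+-\sum_{k\ge1}\frac{\tau^{k|s|}}k\cos k\theta,
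\]
where $(s)_+=\max(s,0)$. Applying this to each factor of $F$ gives, for $s\notin\mathbb Z$,
\begin{equation}
\log|F(\tau^se^{i\theta})|=\beta\,U(s)-\sum_{k\ge1}\frac1k\re\bigl[e^{ik\theta}H_k(s)\bigr],
\end{equation}
with
\begin{equation}
U(s)=\sum_{\ell\ge0}g^{(0)}_\ell\,(|s|-\ell)_+,\qquad H_k(s)=\sum_{\ell\in\mathbb Z}b^{(k)}_\ell\,\tau^{k|s+\ell|}.
\end{equation}
Now put $x_i=\tau^{s_i}e^{i\theta_i}$, and write $s_{ij}=s_i-s_j$ and $\theta_{ij}=\theta_i-\theta_j$. Apart from its prefactor, the integrand of (\ref{eq:G}) has modulus
\begin{equation}
\tau^{ND(s)+V(s)}\,e^{\Omega},
\label{eq:size}
\end{equation}
where
\begin{equation}
\begin{gathered}
D(s)=-\sum_i\epsilon_is_i,\qquad V(s)=-\sum_{i<j}\epsilon_i\epsilon_jU(s_{ij}),\\
\Omega=-\sum_{k\ge1}\frac1k\sum_{i<j}\epsilon_i\epsilon_j\re\bigl[e^{ik\theta_{ij}}H_k(s_{ij})\bigr].
\end{gathered}
\label{eq:DVO}
\end{equation}
One may picture $n$ charges on a cylinder. Then $D$ is their dipole moment, $V$ is the energy of the angular zero mode, and $\Omega$ collects the other modes.

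Let $d(s)$ be the distance from $s$ to $\mathbb Z$. We call a point \emph{$\delta$-separated} if $d(s_{ij})\ge\delta$ for all $i\ne j$. On the circle $\mathbb R/\mathbb Z$, the $l$-th neighbor of $s_i$ in either direction is then an arc of length at least $l\delta$ away. Hence
\begin{equation}
\sum_{i<j}\tau^{kd(s_{ij})}\le n\sum_{l\ge1}\tau^{kl\delta}\le\frac n{k\beta\delta}.
\label{eq:sep}
\end{equation}

\subsection{Summing Murthy's terms}
\label{sec:domain}

Let $\mathcal D$ be the connected component of $t=0$ in the open set
\begin{equation}
\bigl\{|t|<1:\ \re\bigl(1-f(\mathfrak q^k)\bigr)>0\mbox{ for all }k\ge1\bigr\}.
\end{equation}
This is the familiar condition for stability of the uniform eigenvalue distribution; see for instance \cite{CGKT}. For trivial twist, $\mathcal D$ contains $(-1,1)$. For any twist it contains the disc $|t|<0.3$, since there $|\arg(1-f)|\le5\arcsin0.3<\pi/2$.

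We now bound $G_N^{(m)}$ on a compact subset of $\mathcal D$, on which $|t|\le\tau_0<1$. Take $r=e^{-\eta}\ge\tau_0^{1/4}$, and define
\[
X_k=\sum_iz_i^k,\qquad Y_k=\sum_i(w_i/r)^k,\qquad \Xi_k=X_k-Y_k.
\]
The factors with $\mu=1$ in (\ref{eq:G}) have modulus
\[
r^{m^2}\,\frac{\prod_{i\ne j}|1-z_i/z_j||1-w_i/w_j|}{\prod_{i,j}|1-w_i/z_j|^2}.
\]
In the numerator we use $|1-\zeta|\le r^{-1/4}|1-\sqrt r\zeta|$, valid for $|\zeta|=1$, and then restore the diagonal terms. Since $\sqrt r\ge r$, this modulus is at most
\begin{equation}
(1-\sqrt r)^{-2m}\,r^{m^2/2}\exp\Bigl(-\sum_k\frac{r^k}k|\Xi_k|^2\Bigr).
\end{equation}
The remaining factors, including $A^m$, equal
\[
\exp\Bigl(-\sum_k\frac{\hat f_k}k\,(X_k-r^kY_k)(\bar X_k-r^{-k}\bar Y_k)\Bigr),\qquad \hat f_k=g(\mathfrak q^k)-1.
\]
Let $e_k=r^{-k}-1\le k\eta r^{-k}$. The product of the two brackets differs from $|\Xi_k|^2$ by at most $2e_km|\Xi_k|+e_k^2m^2$.

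On the compact set, $|\hat f_k|\le C\tau_0^k$, and $1+\re\hat f_k$ is bounded below by a positive constant. For small $\eta$ it follows that $r^k+\re\hat f_k\ge\gamma r^k$, with $\gamma>0$ independent of $k$ and $\eta$. (Use the first property for large $k$ and the second for the finitely many others.) Maximizing over each $|\Xi_k|$ bounds the combined exponent by
\begin{equation}
\sum_k\frac{e_k^2m^2}k\Bigl(\frac{|\hat f_k|^2}{\gamma r^k}+|\hat f_k|\Bigr)\le C\eta^2m^2,
\end{equation}
with $C$ independent of $\eta$. Choosing $C\eta\le1/4$, we find
\begin{equation}
|G_N^{(m)}|\le(1-\sqrt r)^{-2m}\,r^{mN+m^2/4}.
\label{eq:Gbound}
\end{equation}
The series (\ref{eq:murthy}) therefore converges locally uniformly on $\mathcal D$. Its sum has the same Taylor series as $Z_N/Z_\infty$, so (\ref{eq:murthy}) holds as an equality of functions on $\mathcal D$.

\section{The giant graviton sectors}
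\label{sec:sectors}

The dependence on $N$ is exposed by shifting contours and collecting residues, as in \cite{Eniceicu,ELR}. Listing the multivariate residues quickly becomes impractical. We instead record each one as a difference of integrals over tori, to which (\ref{eq:size}) applies directly. The grouping of variables into clusters is borrowed from the residue calculus of \cite{HO}.

\subsection{Moving the contours}
\label{sec:moves}

All poles of the integrand lie over the walls $s_{ij}\in\mathbb Z$. We call the components of the complement of these walls \emph{alcoves}. For $s$ in an alcove, let $T(s)$ be the right side of (\ref{eq:G}) with contours $|x_i|=\tau^{s_i}$. By Cauchy's theorem it depends only on the alcove.

Like charges have no pole at $|s_{ij}|<1$, and opposite charges have none at $0<|s_{ij}|<1$. Thus $G_N^{(m)}=T(s^0)$, where $s^0$ places the $z$'s at distinct levels in $(0,\frac1{4m})$ and the $w$'s at distinct levels in $(1-\frac1{4m},1)$. Note that
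\begin{equation}
m-\tfrac12<D(s^0)<m.
\end{equation}

An arbitrary point $s$ divides the variables into \emph{clusters}, with $i$ and $j$ in the same cluster when $s_{ij}\in\mathbb Z$. The charge of a cluster $I$ is $Q_I=\sum_{i\in I}\epsilon_i$. An ordering of each cluster selects an alcove adjacent to $s$, obtained by displacing the $s_i$ by tiny amounts that increase along the ordering. Suppose that each cluster carries a signed sum $\mathfrak w_I$ of orderings. We write $T(s,\mathfrak w)$ for the corresponding signed sum of torus integrals.

Take a cluster with $Q_I\ne0$, say the one containing the smallest label, and translate it rigidly in the direction that increases $D$. The rate of increase is $|Q_I|\ge1$. The value of $T(s,\mathfrak w)$ is constant until $I$ reaches an integer distance from another cluster $J$. It meets only one cluster at a time, because the others are at non-integer distances from each other.

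Just before and just after the crossing, the alcoves involved are those adjacent to the crossing point in which all of $I$ lies on one side of all of $J$. Therefore
\begin{equation}
T(\mbox{before})=T(\mbox{after})+T(\mbox{merged}),\qquad \mathfrak w_{I\cup J}=\pm(\mathfrak w_I\mathfrak w_J-\mathfrak w_J\mathfrak w_I).
\label{eq:cross}
\end{equation}
Here orderings are multiplied by concatenation, and the sign is that of the direction of motion.

We start from $T(s^0)$ and iterate. In the ``after'' term the same cluster keeps moving. In the merged term a new charged cluster is chosen. A term is set aside when all its clusters are neutral, in which case $D$ is an integer $K\ge m$. Let $S_K^{(m)}(N)$ be the sum of the terms set aside with $D=K$.

Fix $L\ge m$. We halt all other terms when $D$ reaches a value in $(L+\frac14,L+\frac12)$ at which no crossing occurs, and call their sum $R_L^{(m)}(N)$. This gives the exact decomposition
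\begin{equation}
G_N^{(m)}=\sum_{K=m}^LS_K^{(m)}(N)+R_L^{(m)}(N),
\label{eq:split}
\end{equation}
and we define
\begin{equation}
S_K(N)=\sum_{m=1}^KS_K^{(m)}(N).
\end{equation}
The procedure does not depend on $t$, $\xi$ or $N$, and involves no choice of poles.

For example, let $m=1$ and $\Delta_1=\Delta_2=\Delta_3=1$, with distinct $\xi_a$. The first crossing collects the residues at $w/z=y_a$, and gives
\[
S_1(N)=\sum_ay_a^N\,\mathrm{PE}\bigl[1-(1-y_a)(1-y_a^{-1})\,g\bigr],
\]
with PE the plethystic exponential. This is the single giant term of \cite{Imamura}.

Three properties of (\ref{eq:split}) will be needed.

\begin{enumerate}
\item[(i)] \emph{It contains at most $(4L)^{4L}$ tori.} A moving cluster travels a distance at most $L+1$, so each move produces at most $n(L+2)$ terms. There are at most $n-1$ successive moves, and each final term contains at most $2^n$ tori. Since $n\le2L$, the total is at most $(2n(L+2))^n\le(4L)^{4L}$.

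\item[(ii)] \emph{All final points have $|s_{ij}|\le2L+3$.} The displacement of any variable is at most the total increase of $D$.

\item[(iii)] \emph{Let $0<\varepsilon\le1$. Each alcove adjacent to a point $s$ contains an $(\varepsilon/n)$-separated point $s'$ with $|s_i'-s_i|\le\varepsilon$, and hence with $|D(s')-D(s)|\le n\varepsilon$.} To see this, let $s^*$ be the point of the alcove with $s_1^*=s_1$ whose fractional parts are equally spaced. Then $|s_i^*-s_i|\le1$. The gaps between cyclically consecutive fractional parts are affine functions on the closed alcove. They are non-negative at $s$ and equal $1/n$ at $s^*$, so we may take $s'=(1-\varepsilon)s+\varepsilon s^*$.
\end{enumerate}

\subsection{The dependence on $N$}

Choose one member of each cluster, with variable $x_I$ and level $s_I$. We claim that every term generated above can be written as a finite sum
\begin{equation}
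T(s,\mathfrak w)=t^{K_0N}\sum_\nu\xi_\nu^NN^{j_\nu}\oint\prod_I\frac{dx_I}{2\pi ix_I}\,x_I^{-Q_IN}\,\Phi_\nu,\qquad K_0=D(s)+\sum_IQ_Is_I,
\label{eq:resform}
\end{equation}
valid for all positions of the clusters at non-integer distances. The $\xi_\nu$ are phases independent of $t$. The $\Phi_\nu$ are meromorphic and independent of $N$. Their poles lie at $x_I/x_J=\xi t^\ell$, with finitely many phases $\xi$ for each integer $\ell$.

This is true at $s^0$. If it holds before a merger, then (\ref{eq:cross}) expresses the merged term as a finite sum of residues at $x_I=\xi t^\ell x_J$. Each residue supplies $(\xi t^\ell x_J)^{-Q_IN}$, together with a polynomial in $N$ if the pole is not simple. The remaining poles keep the stated form, so the claim follows by induction.

When all clusters are neutral, the integrals in (\ref{eq:resform}) are independent of $N$. Thus
\begin{equation}
S_K(N)=t^{KN}\sum_\nu a_\nu(t)\,\xi_\nu^NN^{j_\nu},
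\label{eq:SK}
\end{equation}
where we may take the pairs $(\xi_\nu,j_\nu)$ to be distinct. Each torus integral is holomorphic for $0<|t|<1$, and by (\ref{eq:size}) grows at most like a power as $t\to0$. The $a_\nu$ are linear combinations of finitely many values of $t^{-KN}S_K(N)$. They are therefore holomorphic in the unit disc, apart from a possible pole at the origin.

\subsection{The large-$N$ expansion}
\label{sec:asymp}

For any grading and twist we have
\begin{equation}
|U(s)|\le C(1+|s|)^2,\qquad |H_k(s)|\le C(1+|s|)^2\tau^{kd(s)}.
\end{equation}
The second bound follows from $|b_\ell^{(k)}|\le C(1+|\ell|)^2$. For the first, the factor $(1-p)(1-q)$ in $g$ takes a second difference of $\ell\mapsto(|s|-\ell)_+$. This is bounded, and vanishes unless $\ell$ is within $\Delta_p+\Delta_q$ of $|s|$. Only $O((1+|s|)^2)$ monomials in the $y_a$ have such a level.

We evaluate each torus of $R_L^{(m)}$ at the point given by (iii) with $\varepsilon=1/4$. There $D\ge L/2$, while (ii) and (\ref{eq:sep}) give $|V|+|\Omega|\le Cn^2L^2\le CL^4$. By (i),
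\[
|R_L^{(m)}(N)|\le e^{CL^4}\tau^{LN/2}.
\]
The terms with $m>L$ are controlled by (\ref{eq:Gbound}). For each $t\in\mathcal D$ we thus obtain a number $\varrho<1$ such that
\begin{equation}
\Bigl|\frac{Z_N}{Z_\infty}-1-\sum_{K=1}^LS_K(N)\Bigr|\le e^{CL^4}\varrho^{LN}\qquad(L,N\ge1),
\label{eq:asymp}
\end{equation}
where $C$ and $\varrho$ depend on $t$.

Applying (\ref{eq:asymp}) with a larger cutoff and using (\ref{eq:SK}) shows that, for fixed $L$, the error is at most a power of $N$ times $\tau^{(L+1)N}$. Hence (\ref{eq:main}) is an asymptotic expansion. Taking instead $L$ to be a small multiple of $N^{1/3}$ gives the error $O(e^{-aN^{4/3}})$.

It also follows that the grand canonical index $\sum_Nu^NZ_N$ continues meromorphically to the whole $u$-plane. The sector $S_K$ contributes a rational function with poles on $|u|=\tau^{-K}$, and the remainder is holomorphic for $|u|<\varrho^{-L}$.

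\subsection{Comparison with the D3-brane expansion}
\label{sec:compare}

Fix a grading and a twist. Suppose that (\ref{eq:D3}) holds as an identity of formal Laurent series in $t$ for all $N\ge N_0$, with only finitely many terms contributing at each order. We show that
\begin{equation}
S_K(N)=\sum_{\vec m\cdot\vec\Delta=K}(y_1^{m_1}y_2^{m_2}y_3^{m_3})^N\hat Z_{\vec m}.
\label{eq:match}
\end{equation}

Let $K$ be the first sector where this fails. By (\ref{eq:SK}), the difference of the two sides begins with $t^{KN+j}e(N)$, where $e$ is a nonzero finite combination of terms $\xi^NN^l$.

Taking $n\varepsilon\le1/8$ in (iii) and letting $t\to0$ in (\ref{eq:size}) shows that $R_K^{(m)}$ has order at least $(K+\frac18)N-C$. The terms $G_N^{(m)}$ with $m>K$ have order at least $(K+1)N$. The higher sectors of (\ref{eq:D3}) have order at least $(K+1)N-C$, since their orders are bounded below at $N=N_0$.

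Comparing coefficients of $t^{KN+j}$ now gives $e(N)=0$ for all large $N$. This is impossible, so (\ref{eq:match}) holds. In particular, it applies to the Schur double sum proved in \cite{Huang}.

\section{The Schur index and factorial gradings}
\label{sec:schur}

The estimate $e^{CL^4}$ is too weak to give convergence, because it ignores the sign of $V$. We now identify gradings for which $V$ supplies the Gaussian factor seen in (\ref{eq:BDF}).

\subsection{Positivity of the zero mode}

By Landau's criterion \cite{Landau}, (\ref{eq:factorial}) holds exactly when
\begin{equation}
\Lambda(x)=\lfloor\Delta_px\rfloor+\lfloor\Delta_qx\rfloor-\sum_a\lfloor\Delta_ax\rfloor\ge0\qquad\mbox{for all }x.
\end{equation}
This is equivalent to
\begin{equation}
\re g^{(0)}(\sigma)>0\qquad\mbox{for }|\sigma|<1.
\label{eq:pos0}
\end{equation}
Indeed, $\arg g^{(0)}$ is a bounded harmonic function on the disc. Since $\arg(1-e^{2\pi ix})=\pi(x-\lfloor x\rfloor-\frac12)$, its boundary value at $e^{2\pi ix}$ is $\pi(\frac12-\Lambda(x))$. The step function $\Lambda$ is right-continuous, and $\Lambda(x)+\Lambda(-x)=1$ away from its jumps. So $\Lambda\ge0$ exactly when these boundary values lie in $[-\pi/2,\pi/2]$.

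This equivalence is a form of the interlacing observation of Rodriguez-Villegas \cite{RV}. The factorial gradings are known from Bober's classification \cite{Bober,Sound}. Up to permutations and scaling, they are the gradings with $\Delta_p=\Delta_1$, the families $(a,b,a+b;2a,2b)$ and $(a,2b,a-b;2a,b)$, and 29 sporadic cases such as $(15,10,6;30,1)$. The standard grading is not among them.

Assume (\ref{eq:pos0}). By the Herglotz representation, there is a probability measure $\nu_0$ on the circle with
\begin{equation}
g^{(0)}(\sigma)=\int\frac{1+\sigma e^{-i\varphi}}{1-\sigma e^{-i\varphi}}\,d\nu_0(\varphi),\qquad b^{(0)}_\ell=2\int e^{-i\ell\varphi}d\nu_0(\varphi).
\label{eq:herglotz}
\end{equation}
Since $(1-\sigma)g^{(0)}(\sigma)\to\kappa$ as $\sigma\to1$, the measure has an atom of mass $\kappa/2$ at $\varphi=0$.

Let $\rho(v)=\sum_{s_i<v}\epsilon_i$ be the charge below level $v$. It has compact support, and $\int\rho\,dv=D(s)$. We have $U(0)=0$ and $U''(v)=\sum_\ell b_\ell^{(0)}\delta(v-\ell)$. Two integrations by parts give
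\begin{align}
V(s)&=-\frac12\iint\rho'(v)\rho'(v')\,U(v-v')\,dv\,dv'
=\frac12\sum_\ell b^{(0)}_\ell\int\rho(v+\ell)\rho(v)\,dv\nonumber\\
&=\int d\nu_0(\varphi)\int_0^1\Bigl|\sum_\ell\rho(v+\ell)e^{-i\ell\varphi}\Bigr|^2dv.
\end{align}
Keeping only the atom at $\varphi=0$ and applying the Cauchy--Schwarz inequality, we arrive at
\begin{equation}
V(s)\ge\frac\kappa2\,D(s)^2.
\label{eq:gauss}
\end{equation}
This holds for any number of charges at any positions. We therefore do not need to know which residues survive in Section~\ref{sec:moves}.

\subsection{Convergence in the unit disc}
\label{sec:disc}

It remains to control $\Omega$. Put $M_k=\sup_\ell|b_\ell^{(k)}|$, so that $|H_k(s)|\le2M_k\tau^{kd(s)}/(1-\tau)$. At a $\delta$-separated point, (\ref{eq:sep}) shows that the $k$-th term $\Omega_k$ of $\Omega$ obeys
\begin{equation}
|\Omega_k|\le\frac{2nM_k}{(1-\tau)\beta\delta\,k^2}.
\label{eq:Omk}
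\end{equation}

In this subsection we assume that
\begin{equation}
\re g^{(k)}(\sigma)>0\qquad\mbox{for all }|\sigma|<1\mbox{ and }k\ge0.
\label{eq:posk}
\end{equation}
This holds for every factorial grading with trivial twist. Writing $h(x)=(1+x)/(1-x)$, which has positive real part on the disc, we see that it also holds in the three families
\begin{equation}
\begin{aligned}
&p=y_1,\quad q=y_2y_3:&g&=\tfrac12\bigl(h(y_2)+h(y_3)\bigr),\\
&p=y_1^2,\quad q=y_2^2,\quad y_3=y_1y_2:&g^{-1}&=\tfrac12\bigl(h(-y_1)+h(-y_2)\bigr),\\
&p=y_1^2,\quad y_2=q^2,\quad y_1=qy_3:\quad&g&=\tfrac12\bigl(h(-q)+h(y_3)\bigr).
\end{aligned}
\end{equation}
In each, the two fugacities on the right may have arbitrary phases and degrees. The first family is the flavored Schur index.

Under (\ref{eq:posk}), the domain $\mathcal D$ is the whole disc. Each $b^{(k)}$ has a representation (\ref{eq:herglotz}) with a probability measure $\nu_k$, so $M_k=2$. Poisson summation gives
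\begin{equation}
H_k(s)=2\int d\nu_k(\varphi)\sum_{j\in\mathbb Z}\frac{2k\beta\,e^{i(\varphi+2\pi j)s}}{k^2\beta^2+(\varphi+2\pi j)^2}.
\end{equation}
Thus $H_k$ is positive definite, and $\sum_{i,j}\epsilon_i\epsilon_je^{ik\theta_{ij}}H_k(s_{ij})\ge0$. As in Onsager's bound on electrostatic energies \cite{Onsager}, the interaction is then controlled by the diagonal terms:
\begin{equation}
\Omega_k\le\frac{nH_k(0)}{2k}\le\frac{2n}{(1-\tau)k}.
\end{equation}
We use this for $k\le\lceil1/\delta\rceil$ and (\ref{eq:Omk}) for larger $k$. The result is
\begin{equation}
\Omega\le Cn\bigl(1+\log(1/\delta)\bigr).
\label{eq:Omlog}
\end{equation}

Now evaluate each torus of $S_K^{(m)}$ at the point given by (iii) with $\varepsilon=1/(n(N+K))$. There $D\ge K-1/(N+K)$, so (\ref{eq:gauss}) gives
\[
ND+V\ge KN+\frac\kappa2K^2-1-\kappa.
\]
Since $n\le2K$, (\ref{eq:Omlog}) gives $e^\Omega\le(N+K)^{CK}$. The prefactor $|A|^m$ and the number of tori are also at most $(N+K)^{CK}$. We conclude that
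\begin{equation}
\sum_{m=1}^K\Bigl(|S_K^{(m)}(N)|+|R_K^{(m)}(N)|\Bigr)\le(N+K)^{CK}\,\tau^{KN+\kappa K^2/2},
\end{equation}
where the remainders are included because their points have $D>K$.

Letting $L\to\infty$ in (\ref{eq:split}) therefore gives $G_N^{(m)}=\sum_KS_K^{(m)}$. The double series over $m$ and $K$ converges absolutely, so we may exchange the sums in (\ref{eq:murthy}). This proves (\ref{eq:discbound}) and
\begin{equation}
\frac{Z_N}{Z_\infty}=1+\sum_{K\ge1}S_K(N)\qquad(0<|t|<1).
\end{equation}

The exponent cannot be improved in general. The unflavored Schur index has $\kappa=2$, and (\ref{eq:BDF}) attains the power $t^{KN+K^2}$. We also note that $1/\kappa$ is the combination of chemical potentials that appears in the black hole entropy function \cite{HHZ}.

\section{The 1/16 BPS index}
\label{sec:116}

We now allow all four phases to vary independently, and keep only the assumption that the grading is factorial. For instance, the grading $(1,1,1;1,2)$ covers all fugacities with $|y_1|=|y_2|=|y_3|=|p|$. The zero mode does not see the twist, so (\ref{eq:gauss}) still holds. The other modes need not be positive, and we bound them in absolute value.

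\subsection{Small divisors}

Define $\omega_{ab}=\xi_a^{\Delta_b}\xi_b^{-\Delta_a}$ for $a\ne b$, and suppose that none of these phases is a root of unity. For $k\ge1$, the rational function $g^{(k)}$ then has at most simple poles, located at the solutions of $\xi_a^k\sigma_0^{\Delta_a}=1$. It is bounded at infinity. Hence $g^{(k)}$ is a constant plus $\sum_{\sigma_0}r_{\sigma_0}/(1-\sigma/\sigma_0)$, where
\begin{equation}
r_{\sigma_0}=\frac1{\Delta_a}\,\frac{(1-\xi_p^k\sigma_0^{\Delta_p})(1-\xi_q^k\sigma_0^{\Delta_q})}{\prod_{b\ne a}(1-\xi_b^k\sigma_0^{\Delta_b})}.
\end{equation}
The phase $v=\xi_b^k\sigma_0^{\Delta_b}$ satisfies $v^{\Delta_a}=\omega_{ab}^{-k}$, so $|1-v|\ge|1-\omega_{ab}^k|/\Delta_a$. Summing over the $\Delta_a$ poles of each type gives
\begin{equation}
M_k\le\sum_{a=1}^3\frac{4\Delta_a^2}{\prod_{b\ne a}|1-\omega_{ab}^k|}.
\label{eq:Mk}
\end{equation}
The number of monomials at level $\ell$ grows like $\ell^2$, but their phases cancel well enough for this bound to be independent of $\ell$.

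Our condition on the twist is
\begin{equation}
B\equiv\sum_{k\ge1}\frac1{k^2}\sum_{a=1}^3\frac{4\Delta_a^2}{\prod_{b\ne a}|1-\omega_{ab}^k|}<\infty.
\label{eq:B}
\end{equation}
It holds for almost every $(\xi_1,\xi_2,\xi_3)$. For fixed $a$ and $k$, the two phases $\omega_{ab}^k$ are independent and uniformly distributed when the $\xi$'s are, and $|1-\omega|^{-2/3}$ is integrable on the circle. Using $(\sum_jx_j)^{2/3}\le\sum_jx_j^{2/3}$, the mean of $B^{2/3}$ is at most a constant times $\sum_kk^{-4/3}$, which is finite. Note that $B$ does not depend on $\xi_p$.

\subsection{Convergence for almost every twist}

We evaluate each torus of $S_K^{(m)}$ and $R_K^{(m)}$ at the point given by (iii) with $\varepsilon=1/4$. There $D\ge K/2$, so $V\ge\kappa K^2/8$. Summing (\ref{eq:Omk}) with $\delta=1/(4n)$ and $n\le2K$ gives
\begin{equation}
\Omega\le\frac{8n^2B}{(1-\tau)\beta}\le\frac{32BK^2}{(1-\tau)\beta}.
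\end{equation}
The Gaussian factor strengthens as $t\to0$, while this loss decreases. Suppose that
\begin{equation}
\tau<0.3,\qquad(1-\tau)\log^2\tau\ge\frac{512B}\kappa.
\label{eq:t0}
\end{equation}
These inequalities define $t_0$; we have not tried to optimize them. The first puts $t$ in $\mathcal D$, and the second gives $\Omega\le\beta\kappa K^2/16$. Together with (\ref{eq:size}) and the count (i), we obtain
\begin{equation}
\sum_{m=1}^K\Bigl(|S_K^{(m)}(N)|+|R_K^{(m)}(N)|\Bigr)\le(CK)^{4K}\,\tau^{KN/2+\kappa K^2/16},
\label{eq:final}
\end{equation}
uniformly in $\xi_p$.

As in Section~\ref{sec:disc}, the remainders tend to zero and the sums over $m$ and $K$ may be exchanged. This proves (\ref{eq:twistbound}). For every factorial grading, every twist obeying (\ref{eq:B}), and every $t$ obeying (\ref{eq:t0}), the refined 1/16 BPS index is thus given by the absolutely convergent series
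\begin{equation}
\frac{Z_N}{Z_\infty}=1+\sum_{K\ge1}S_K(N),\qquad N\ge1.
\end{equation}

\subsection{The standard grading}

Our construction allows the phases $\xi_\nu$ in (\ref{eq:SK}) to involve $\xi_p$, and allows powers of $N$, as anticipated in \cite{BL}. The conjecture (\ref{eq:D3}) implies that both cancel in the sum over $m$ at generic twist. We have not proved this cancellation. We end by showing that it would remove the restriction to factorial gradings.

Let $\Delta_1\le\Delta_2,\Delta_3$ be positive integers. \emph{Assume} that (\ref{eq:D3}) holds as a formal series, for almost every twist, in the factorial grading $(\Delta_1,\Delta_2,\Delta_3;\Delta_1,\Delta_2+\Delta_3)$. Fix generic phases $\xi_a$, so that $B<\infty$ and the monomials $y^{\vec m}=y_1^{m_1}y_2^{m_2}y_3^{m_3}$ are distinct. Fix also a $t$ obeying (\ref{eq:t0}).

With $q=y_1y_2y_3/p$, the ratio $Z_N/Z_\infty$ is holomorphic in $p$ near the closed annulus
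\begin{equation}
|y_2y_3|\le|p|\le|y_1|.
\label{eq:annulus}
\end{equation}
The outer circle has the factorial grading above, and the inner circle is its image under $p\leftrightarrow q$. So (\ref{eq:final}) holds uniformly on both. By (\ref{eq:match}) and continuity in $\xi_p$, on both circles we have
\begin{equation}
S_K(N)=\sum_{\vec m\cdot\vec\Delta=K}y^{\vec mN}\hat Z_{\vec m}(p).
\label{eq:boundary}
\end{equation}

Let $E$ be the shift $N\to N+1$. For a given $\vec m$ with $\vec m\cdot\vec\Delta=K$, define
\begin{equation}
\Pi=\prod_{\vec m'\ne\vec m,\ \vec m'\cdot\vec\Delta\le2K+1}\frac{E-y^{\vec m'}}{y^{\vec m}-y^{\vec m'}}.
\end{equation}
This operator does not depend on $p$. Among the sectors up to $2K+1$, it retains only the term $\vec m$. By (\ref{eq:final}), the later sectors are $O(\tau^{(K+1)N})$. Hence
\begin{equation}
y^{-\vec mN}\,\Pi\,\frac{Z_N}{Z_\infty}=\hat Z_{\vec m}(p)+O(\tau^N),
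\end{equation}
uniformly on the two circles.

The left side is holomorphic in $p$, so by the maximum principle it converges uniformly on the annulus as $N\to\infty$. Its limit continues $\hat Z_{\vec m}$ holomorphically, and (\ref{eq:boundary}) then continues $S_K$. A second use of the maximum principle extends the bound (\ref{eq:twistbound}) to the interior, with $\kappa=1/\Delta_2+1/\Delta_3$. The series $1+\sum_KS_K$ therefore converges uniformly on the annulus. It equals $Z_N/Z_\infty$ on the boundary, and hence everywhere.

For $\Delta_a=1$, the annulus (\ref{eq:annulus}) contains the circle $|p|=|q|=|y_a|^{3/2}$, which is the standard grading. A formal proof of (\ref{eq:D3}) would thus imply that the D3-brane expansion, grouped by total wrapping number, converges to the index there. This would hold for all sufficiently small $|y_a|$, almost every unitary $SU(3)$ fugacity and every unitary $SU(2)$ fugacity.

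\end{document}
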